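\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\w}{{\bf w}}
\newcommand{\bv}{{\bf v}}
\newcommand{\be}{{\bf e}}
\newcommand{\one}{{\bf 1}}
\newcommand{\M}{{\cal M}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\cp}{{\rm Cap}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\Large The expected area of the pinned Wiener sausage\\[1mm]
for every compact set and every endpoint}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

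\noindent
{\it key words}: Wiener sausage, Brownian bridge, Ramanujan's function, excursion measure, logarithmic capacity, uniform asymptotic expansion

\begin{abstract}
An exact formula is proved for the expected area swept by a non-polar compact set attached to the planar Brownian bridge from $0$ to $\x$ in time $t$. It yields an expansion that includes the constant term and has error $O(1/\lg t)$ uniformly in all $\x\in\R^2$. The constant in this bound depends on the set only through its diameter, and the order of the error cannot be improved. For $|\x|=o(t)$ the leading term is an explicit average of Ramanujan's function, and the next terms are given by the logarithmic capacity and the polarization of the set.
\end{abstract}

\section{Introduction}

Let $K\subset\R^2$ be a non-polar compact set with area $|K|$, diameter $D$ and logarithmic capacity $r$ (the capacity of a disc being its radius). For a standard planar Brownian motion $B_t$ started at $0$, put $S_t=\bigcup_{s\le t}(B_s+K)$ and
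$$V(t,\x)=E[\Area(S_t)\,|\,B_t=\x].$$
We write $\lg$ for the natural logarithm and $\x^2$ for $|\x|^2$. Let $\kappa=2e^{-2\gamma}$, where $\gamma$ is Euler's constant, and let
$$N(s)=\int_0^\infty\frac{e^{-su}}{(\lg u)^2+\pi^2}\,\frac{du}{u}$$
be Ramanujan's function. When $K$ is a disc, Uchiyama \cite{U1} proved that for $|\x|<M\sqrt t$, as $t\to\infty$,
\begin{equation}\label{old}
V(t,\x)=2\pi tN\Big(\frac{\kappa t}{r^2}\Big)+\frac{\pi\x^2}{(\lg t)^2}\Big[\lg\frac{t}{\x^2\vee1}+O(1)\Big]+O(1).
\end{equation}
For a typical endpoint the error here is of order $t/(\lg t)^2$. We determine $V(t,\x)$ up to $o(1)$, for every $K$ and with no restriction on $\x$.

Let $S_t^{\bv}$ be the sausage formed with $B_s+s\bv$ in place of $B_s$. The capacity of $K$ for the drift $\bv$ is
$$\cp_{\bv}(K)=\lim_{t\to\infty}t^{-1}E[\Area(S^{\bv}_t)].$$
Let $B,B'$ be independent Brownian motions started at $\z$ under $P_\z$, and let $\sigma,\sigma'$ be their hitting times of $K$. Define a measure on $(0,\infty)\times\R^2$ by
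$$\Pi(ds\,d\y)=\frac1s\int_{\R^2\setminus K}P_\z[\sigma+\sigma'\in ds,\ B_\sigma-B'_{\sigma'}\in d\y]\,d\z .$$
It is even in $\y$ and carried by $\{|\y|\le D\}$. It describes the duration and the displacement of the excursions away from $K$.

\begin{Thm}\label{thm1}
For all $t>0$ and $\x\in\R^2$, with $\bv=\x/t$,
$$V(t,\x)=|K|+t\,\cp_\bv(K)+t\int e^{\bv\cdot\y-\bv^2s/2}\Big[1-e^{-(\y-s\bv)^2/2(t-s)}\one(s<t)\Big]\Pi(ds\,d\y),$$
and $\cp_\bv(K)=\int[1-e^{-\bv^2s/2}\cosh(\bv\cdot\y)]\,\Pi(ds\,d\y)$.
\end{Thm}

Put $\ell(s)=\lg(e+s)$ and
\begin{align*}
\Phi(t,\x)&=2\pi t\int_0^\infty N\Big(\frac{\kappa t}{r^2}\cdot\frac{u}{u+\x^2/2t}\Big)e^{-u}\,du,\\
b_K(\bv)&=\cp_\bv(K)-2\pi\Big[\frac{\varrho}{\varrho-1}-\frac1{\lg\varrho}\Big],\qquad \varrho=\frac{r^2\bv^2}{2\kappa},
\end{align*}
the last bracket being extended by continuity to $\varrho=0$ and $\varrho=1$. The next theorem is the main result.

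\begin{Thm}\label{thm2}
There are an absolute constant $C$ and, for each $K$, a continuous function $c_K$ on $\R^2$ with $|c_K|\le CD^2$, such that for all $t>0$ and all $\x\in\R^2$
$$V(t,\x)=\Phi(t,\x)+t\,b_K(\x/t)+c_K(\x/t)+R(t,\x),\qquad |R(t,\x)|\le\frac{CD^2}{\ell(t/D^2)}.$$
Moreover, $\limsup_{t\to\infty}(\lg t)\sup_\x|R(t,\x)|>0$ for every $K$.
\end{Thm}

The function $c_K$ is given in (\ref{cK}). Both $b_K$ and $c_K$ are determined by the behaviour of $V$ along the rays $\x=t\bv$, so no other choice of them gives a smaller order of error. To describe them near $\bv=0$, define the polarization matrix $A$ of $K$ by the expansion of a bounded harmonic function at infinity:
\begin{equation}\label{A}
E_\z[B_\sigma]={\rm const}+\frac{A\z}{\pi\z^2}+O(|\z|^{-2})\qquad(|\z|\to\infty).
\end{equation}

\begin{Thm}\label{thm3}
For $t>0$ and $|\x|\le t/D$, with an absolute constant in the error term,
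$$V(t,\x)=\Phi(t,\x)+\tr A+\frac1t\Big(\frac{\pi r^2}{\kappa}\x^2-\x\cdot A\x\Big)+O\bigg(\frac{D^2(1+\x^2/t)}{\ell\big(t^2/[D^2(t+\x^2)]\big)}\bigg).$$
\end{Thm}

{\sc Remark 1.} Suppose that $K$ is connected, and let $z=rw+a_0+a_1/w+\cdots$ map $\{|w|>1\}$ conformally onto the unbounded component of the complement of $K$. The function $z-rw+r/\bar w$ is bounded and harmonic with boundary values $z$, so it equals $E_z[B_\sigma]$. Hence $Az=\pi(r^2z+ra_1\bar z)$ and $\tr A=2\pi r^2$, as is classical (cf.\ \cite{SS}). For a disc we get, uniformly for $|\x|<M\sqrt t$,
$$V(t,\x)=\Phi(t,\x)+2\pi r^2+\pi r^2\Big(\frac1\kappa-1\Big)\frac{\x^2}{t}+O\Big(\frac1{\lg t}\Big).$$
Theorem \ref{thm3} also implies that (\ref{old}) holds for every non-polar compact set (see Section 5.1). This extension was suggested in \cite{U1}.

\medskip
{\sc Remark 2.} For $|\x|\ge t/D$ there is a complete expansion in powers of $1/t$, uniform in $\x$; see (\ref{full}). In particular, in this range
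$$|K|\le V(t,\x)-t\,\cp_{\x/t}(K)\le CD^2 .$$
For a disc, Hamana and Matsumoto \cite{HM} showed that $\cp_\bv(K)$ is the Bessel series $\pi\sum_{n\in{\bf Z}}(-1)^nI_n(r|\bv|)/K_n(r|\bv|)$.

\medskip
For the unconditioned process the expansion of the expected area goes back to Spitzer \cite{S}. For the loop, $\x=0$, expansions in powers of $1/\lg t$ were obtained by van den Berg and Bolthausen \cite{BB} for the disc and by McGillivray \cite{M} for general $K$. In that case $V$ is a heat trace, and so is expressed through the scattering phase, whose complete low energy expansion is due to Christiansen and Datchev \cite{CD}. We therefore claim no novelty for the existence of an expansion at $\x=0$.

For a moving endpoint the closest works are \cite{U1} and Uchiyama's later paper \cite{U2}. The latter treats general compact sets in all dimensions $d\ge2$ and finds $V(t,\x)$ up to a factor $1+o(1)$, separately in the three cases where $|\x|/t$ tends to zero, to a positive limit, and to infinity. In the third case it assumes a regularity condition on $K$, and the leading term is $|\x|$ times the length of the projection of $K$ along $\x$. In the plane Theorem \ref{thm2} covers the three cases at once, without that condition, and turns the relative error $o(1)$ into an additive one. We show in Section 5.3 that the projection formula fails for some compact sets.

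The proofs in \cite{U1,U2} rest on estimates of the space-time hitting distribution. We use Theorem \ref{thm1} instead. It is a Brownian counterpart of the exact expressions for the range of a pinned random walk mentioned in \cite{U1}. The measure $\Pi$ comes from the theory of stationary excursions (Pitman \cite{P}) and is closely related to the Feller measure \cite{CFY}; we prove what we need about it. The use of the Laplace transform of $N$ in Section 3 is taken from \cite{U1}.

All the statements are invariant under translation of $K$ and Brownian scaling. Except in Section 5.3 we therefore assume that
$$D=1,\qquad 0\in K,$$
so that $r\le1$ and $|\y|\le1$ on the support of $\Pi$. We write $\mu[f]$ for the integral of $f$ against a measure $\mu$, and $p_t$ for the heat kernel. Unless otherwise stated, $C$ and the constants in $O(\cdot)$ are absolute. We use freely that $\sigma=\inf\{t>0:B_t\in K\}$ is a.s.\ finite and that the irregular points of $K$ form a polar set (see \cite{PS}).

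Theorem \ref{thm1} is proved in Section 2. Section 3 compares the tail of $\Pi$ with Ramanujan's function. The estimates of Theorems \ref{thm2} and \ref{thm3} are proved in Section 4. Section 5 contains the last assertion of Theorem \ref{thm2} and the two complements announced above.

\section{Proof of Theorem \ref{thm1}}

Put $X_u=B_u$ and $X_{-u}=B'_u$ for $u\ge0$. Under the $\sigma$-finite measure $\int_{\R^2}P_\z\,d\z$ the process $(X_u)_{u\in\R}$ is stationary, because the heat kernel is symmetric. Let $Q$ be the restriction of this measure to $\{X_0\notin K\}$. The excursion that straddles time $0$ has duration $\zeta=\sigma+\sigma'$ and increments
$$\eta_u=X_{u-\sigma'}-X_{-\sigma'}\qquad(0\le u\le\zeta).$$
With ${\bf n}=\zeta^{-1}Q$, the measure $\Pi$ is the law of $(\zeta,\eta_\zeta)$ under ${\bf n}$. For measurable $F\ge0$ we have
\begin{equation}\label{palm}
Q[F(\eta,\sigma')]={\bf n}\Big[\int_0^\zeta F(\eta,u)\,du\Big].
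\end{equation}
Indeed, the right side is $\int_\R Q[\zeta^{-1}F(\eta,u+\sigma');\,-\sigma'<u<\sigma]\,du$. A time shift by $u$ turns the integrand into $Q[\zeta^{-1}F(\eta,\sigma');\,-\sigma'<-u<\sigma]$, whose integral is the left side.

Let
$$\M(ds\,d\y)=\int_{\R^2\setminus K}P_\z[\sigma\in ds,\ \z-B_\sigma\in d\y]\,d\z .$$
This is the law of $(\sigma',\eta_{\sigma'})$ under $Q$, so that
\begin{equation}\label{M}
\M[f]={\bf n}\Big[\int_0^\zeta f(u,\eta_u)\,du\Big].
\end{equation}
Since $P_\z[\sigma\le T]\le4e^{-(|\z|-1)^2/4T}$ for $|\z|\ge1$, the integral $\M[e^{c|\y|};s\le T]$ is bounded by a constant depending only on $c$ and $T$. Put $L=\partial_s+\frac12\Delta_\y$. Fix a smooth non-increasing function $\chi$ on $[0,\infty)$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\begin{Lem}\label{dynkin}
We have
\begin{equation}\label{levy}
\Pi[(1\wedge s)+\y^2]\le C.
\end{equation}
Let $f(s,\y)$ be smooth on $[0,\infty)\times\R^2$ and constant on $[T,\infty)\times\R^2$ for some $T$. Suppose that $f$, $\nabla f$ and $Lf$ are bounded by a multiple of $e^{c|\y|}$ for some $c$, and that $|f|$ is bounded by a multiple of $s+\y^2$ near the origin. Then $\Pi[f]=\M[Lf]$.
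\end{Lem}

\pf Given $B'$, Dynkin's formula for $B$ shows that
$$f(\zeta,\eta_\zeta)-f(\sigma',\eta_{\sigma'})-\int_{\sigma'}^\zeta Lf(u,\eta_u)\,du$$
has mean zero. Multiply by $\e^{-1}\one(\sigma'\le\e)$, integrate against $Q$, and use (\ref{palm}) and (\ref{M}). This gives
$$\Pi[(1\wedge s/\e)f]=\e^{-1}\M[f;s\le\e]+\M[(1\wedge s/\e)Lf],$$
where all three integrals converge absolutely. Let $Y=\max_{u\le\e}|B_u-B_0|$ and $\e\le1$. By the Schwarz inequality the first term on the right is in absolute value at most
$$C_f\int_{\R^2\setminus K}E_\z[(1+Y^2/\e)e^{cY};\sigma\le\e]\,d\z\le C_f'\int_{\R^2\setminus K}P_\z[\sigma\le\e]^{1/2}\,d\z ,$$
which tends to zero with $\e$ by dominated convergence. Hence $\Pi[(1\wedge s/\e)f]\to\M[Lf]$. For $f\ge0$ the identity follows by monotone convergence. The choice $f=(s+\y^2)\chi(s)+1-\chi(s)$ gives (\ref{levy}), and then dominated convergence gives the identity in general. \qed

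A point $\z$ belongs to $S_t$ exactly when the path $\z-B$ meets $K$ during $[0,t]$. The Cameron--Martin formula and the strong Markov property therefore give
\begin{align}
E[\Area(S^\bv_t)]&=|K|+\M[e^{\bv\cdot\y-\bv^2s/2};s<t],\label{drift}\\
V(t,\x)&=|K|+\M[p_{t-s}(\x-\y);s<t]/p_t(\x).\label{bridge}
\end{align}
In (\ref{bridge}) a first visit at time $t$ can be ignored. It requires the end of the bridge to lie in $K$; almost every point of $K$ is regular, and a bridge ending at a regular point has a.s.\ met $K$ earlier.

By time reversal the left sides are even in $\bv$ and in $\x$. Each of them is thus equal to $|K|+\M[h;s<t]$, where respectively
$$h=e^{-\bv^2s/2}\cosh(\bv\cdot\y)\qquad\mbox{or}\qquad h=\frac{p_{t-s}(\x-\y)+p_{t-s}(\x+\y)}{2p_t(\x)}.$$
In both cases $Lh=0$ for $s<t$, the function $(t-s)h$ is bounded for $s<t$, $|\y|\le1$, and $|h-1|$ is bounded by a multiple of $s+\y^2$ near the origin.

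Choose smooth functions $g_n$ on $\R$ that vanish on $(-\infty,1/n]$ and satisfy $0\le g_n'\uparrow\one_{(0,\infty)}$. Lemma \ref{dynkin} applies to $f_n=g_n(t)-g_n(t-s)h$, and $Lf_n=g_n'(t-s)h$. For $|\y|\le1$ the $|f_n|$ are bounded by a fixed multiple of $(1\wedge s)+\y^2$. Letting $n\to\infty$ we obtain
\begin{equation}\label{key}
\M[h;s<t]=\Pi[t-(t-s)h\,\one(s<t)].
\end{equation}

For the first choice of $h$, the right side is $t\,\Pi[1-h]+\Pi[(s\wedge t)h]$, and the last term is $o(t)$ by (\ref{levy}). This proves that the limit $\cp_\bv(K)$ exists and is given by the stated formula. For the second choice we use, with $\bv=\x/t$,
\begin{equation}\label{square}
\frac{(t-s)p_{t-s}(\x-\y)}{t\,p_t(\x)}=\exp\Big\{\frac{\x^2}{2t}-\frac{(\x-\y)^2}{2(t-s)}\Big\}=\exp\Big\{\bv\cdot\y-\frac{\bv^2s}{2}-\frac{(\y-s\bv)^2}{2(t-s)}\Big\}.
\end{equation}
Subtract $t\,\cp_\bv(K)$ from (\ref{key}). What remains is $t$ times the integral of the even part in $\y$ of the non-negative integrand in Theorem \ref{thm1}. Since $\Pi$ is even, the theorem follows. \qed

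\section{Preliminary results on the duration of excursions}

Put $\alpha=\kappa/r^2\ge\kappa$ and
$$m(s)=\Pi\big((s,\infty)\times\R^2\big),\qquad m_0(s)=2\pi N(\alpha s).$$
Let $\Pi_0$ be the measure on $(0,\infty)\times\{0\}$ with tail $m_0$. Its total mass is $2\pi N(0)=2\pi$. By (\ref{M}) the first marginal of $\M$ is $m(s)ds$. Together with Ramanujan's formula $\hat N(\la)=(\la-1)^{-1}-(\la\lg\la)^{-1}$ (see \cite[p.~196]{H} or \cite[Section 2]{U1}), this gives the Laplace transforms
\begin{equation}\label{laplace}
\hat m(\la)=\int_{\R^2\setminus K}E_\z[e^{-\la\sigma}]\,d\z,\qquad \hat m_0(\la)=\frac{2\pi}{\la-\alpha}+\frac{2\pi}{\la\lg(\alpha/\la)}.
\end{equation}
Define $\omega=\hat m-\hat m_0+|K|-2\pi/\alpha$, so that
\begin{equation}\label{omega}
(\Pi-\Pi_0)[1-e^{-\la s}]=\la\omega(\la)+(2\pi/\alpha-|K|)\la\qquad(\la>0).
\end{equation}

\begin{Lem}\label{sector}
The function $\omega$ extends analytically to $|\arg\la|<\pi$. In the sector $\Sigma=\{\la\ne0:|\arg\la|\le3\pi/4\}$ it satisfies $|\omega(\la)|\le C/\ell(1/|\la|)$.
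\end{Lem}

\pf For $\la>0$ and bounded $f$ put
$$H_\la f(\z)=E_\z[e^{-\la\sigma}f(B_\sigma)],\qquad u_\la=H_\la1,\qquad \mu_\la[f]=\la\int_{\R^2}H_\la f\,d\z .$$
The measure $\mu_\la$ is carried by $K$ and charges no polar set. Its mass is $\Theta(\la)=\la(\hat m(\la)+|K|)$.

We first continue $\mu_\la$ analytically. Let $R_\la$ be the resolvent of Brownian motion killed on $K$. The Markov property gives, almost everywhere and for $\la,\beta>0$,
$$H_\la f=H_\beta f+(\beta-\la)R_\la H_\beta f .$$
Integrating, and using the symmetry of $R_\la$ and $\la R_\la1=1-u_\la$, we find
\begin{equation}\label{cont}
\mu_\la[f]=\mu_\beta[f]+(\la-\beta)\int u_\la\,H_\beta f\,d\z,\qquad u_\la=u_\beta+(\beta-\la)R_\la u_\beta .
\end{equation}
As an operator on $L^2$, $R_\la$ is analytic for $|\arg\la|<\pi$ and has norm at most $\sqrt2/|\la|$ on $\Sigma$. So (\ref{cont}) continues $\mu_\la$ analytically in $C(K)^*$, and by uniqueness the continuation does not depend on $\beta$. Take $\beta=|\la|$. Since $|H_\beta f|\le\|f\|_\infty u_\beta$ and $\beta\|u_\beta\|_2^2\le\Theta(\beta)$, the total variation satisfies
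\begin{equation}\label{tv}
\|\mu_\la\|\le C\,\Theta(|\la|)\qquad(\la\in\Sigma).
\end{equation}

Let $\nu$ be the logarithmic equilibrium measure of $K$. It is a probability measure carried by the regular points, and $\int\lg|\xi-\xi'|\,\nu(d\xi')=\lg r$ for all $\xi\in K$ outside a polar set (Frostman's theorem). Let $G_\la(\y)=\pi^{-1}K_0(|\y|\sqrt{2\la})$ be the free resolvent kernel. For $\la>0$ Hunt's identity
$$E_\z[e^{-\la\sigma}G_\la(B_\sigma-\xi)]=E_\xi[e^{-\la\sigma}G_\la(B_\sigma-\z)]$$
shows that $H_\la(G_\la*\nu)=G_\la*\nu$. Hence $\mu_\la[G_\la*\nu]=1$, that is,
\begin{equation}\label{renew}
\pi=\tfrac12\Theta(\la)\lg(\alpha/\la)+\mu_\la[k_\la*\nu],\qquad k_\la(\y)=K_0(|\y|\sqrt{2\la})+\lg|\y|-\tfrac12\lg(\kappa/\la).
\end{equation}
The series for $K_0$ shows that $k_\la$ is continuous in $\y$ and analytic in $\la$, and that $|k_\la(\y)|\le C|\la|\,\ell(1/|\la|)$ for $|\y|\le1$, $|\la|\le1/8$. In particular (\ref{renew}) holds throughout $\Sigma$.

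Let $\la_0$ be a small absolute constant. For real $\la\le\la_0$ the measure $\mu_\la$ is positive, and (\ref{renew}) gives $\Theta(\la)\le C/\ell(1/\la)$. By (\ref{tv}) the last term of (\ref{renew}) is then $O(|\la|)$ for $\la\in\Sigma$, $|\la|\le\la_0$. For these $\la$,
\begin{equation}\label{Theta}
\Theta(\la)=\frac{2\pi}{\lg(\alpha/\la)}+O\Big(\frac{|\la|}{\ell(1/|\la|)}\Big),
\end{equation}
which with (\ref{laplace}) is the required bound.

For $|\la|\ge\la_0$ we only need $\omega$ to be bounded. Since $\Theta(\beta)/\beta$ decreases, (\ref{tv}) gives $|\Theta(\la)/\la|\le C$. Also $|\hat m_0(\la)|\le C/|\la|$ on $\Sigma$, because $m_0$ is a mixture of decaying exponentials of total weight $2\pi$. \qed

\begin{Lem}\label{tail}
The function $m$ is smooth, and for all $s>0$
\begin{equation}\label{mm0}
|m(s)-m_0(s)|+s\,|m'(s)-m_0'(s)|\le\frac{C}{s\,\ell(s)}.
\end{equation}
For $T\ge1/2$,
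\begin{equation}\label{bounds}
|m'(T)|\le\frac{C}{T\ell(T)^2},\qquad \Pi\Big[1\wedge\frac sT\Big]\le\frac{C}{\ell(T)},\qquad \Pi\Big[\frac sT\,e^{-s/2T}\Big]\le\frac{C}{\ell(T)^2}.
\end{equation}
\end{Lem}

\pf Let $\Gamma$ be the boundary of $\Sigma$, directed upwards and indented so as to pass to the right of $0$. The function $(2\pi i)^{-1}\int_\Gamma e^{\la s}\omega(\la)\la^{-1}d\la$ is bounded (take an indentation of radius $1/s$), and by Cauchy's theorem its Laplace transform is $\omega(\la)/\la$. It therefore equals $|K|-2\pi/\alpha+\int_0^s(m-m_0)$. Differentiating, and recalling that $m$ is right-continuous, we get
$$m(s)-m_0(s)=\frac1{2\pi i}\int_\Gamma e^{\la s}\omega(\la)\,d\la .$$
The indentation can now be removed. The $j$-th derivative of the right side is bounded by $C\int_0^\infty\rho^je^{-\rho s/\sqrt2}\ell(1/\rho)^{-1}d\rho$. Since $\ell(s)\le2\ell(1/\rho)\ell(\rho s)$, this gives (\ref{mm0}).

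From the definition of $N$, as $s\to\infty$,
\begin{equation}\label{Nprime}
-sN'(s)=\int_0^\infty\frac{e^{-u}\,du}{(\lg(u/s))^2+\pi^2}=\frac1{(\lg s)^2}\Big(1+O\Big(\frac1{\lg s}\Big)\Big).
\end{equation}
With (\ref{mm0}) and $\alpha\ge\kappa$ this gives the first bound in (\ref{bounds}). The other two follow by integrating it over $s\ge1/2$ and using (\ref{levy}) for $s<1/2$. \qed

\section{Uniform estimates for Brownian bridges}

Throughout this section
$$\bv=\x/t,\qquad \la=\bv^2/2,\qquad \w=\y-s\bv,\qquad \tau=t-s,$$
and
$$\phi_t(s,\y)=t\,e^{\bv\cdot\y-\la s}\big[1-e^{-\w^2/2\tau}\one(s<t)\big],\qquad \phi_\infty(s,\y)=\tfrac12\w^2e^{\bv\cdot\y-\la s}.$$
Note that
\begin{equation}\label{axis}
\phi_t(s,0)=te^{-\la s}-te^{-\la ts/\tau}\one(s<t),\qquad \phi_\infty(s,0)=\la s^2e^{-\la s}.
\end{equation}
If $U$ is a standard exponential variable, then $1-e^{-\la ts/\tau}\one(s<t)$ is, for $s\neq t$, the probability that $s>tU/(U+\la t)$. Hence
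\begin{equation}\label{Phi}
\Phi(t,\x)=t\,\Pi_0[1-e^{-\la ts/\tau}\one(s<t)],\qquad b_K(\bv)=\cp_\bv(K)-\Pi_0[1-e^{-\la s}],
\end{equation}
the second identity being a consequence of (\ref{laplace}). Theorem \ref{thm1} now reads $V=\Phi+t\,b_K+|K|+(\Pi-\Pi_0)[\phi_t]$. So the decomposition in Theorem \ref{thm2} holds with
\begin{equation}\label{cK}
c_K(\bv)=|K|+(\Pi-\Pi_0)[\phi_\infty],\qquad R(t,\x)=(\Pi-\Pi_0)[\phi_t-\phi_\infty],
\end{equation}
and we have to bound these two quantities.

Define polynomials $P_k=P_k(s,\w^2)$ by
$$1-\exp\Big\{-\frac{\e\w^2}{2(1-\e s)}\Big\}=\sum_{k\ge1}P_k\,\e^k .$$
Each $P_k$ is homogeneous of degree $k$ in $(s,\w^2)$, and $P_1=\w^2/2$. For every $n\ge0$ and all $t,s,\y,\bv$,
\begin{equation}\label{taylor}
\Big|\phi_t-e^{\bv\cdot\y-\la s}\sum_{k=1}^nP_k\,t^{1-k}\Big|\le C_n\,t^{-n}(s+\w^2)^{n+1}e^{\bv\cdot\y-\la s}.
\end{equation}
For $t\ge4(s+\w^2)$ this is Cauchy's estimate, since the generating function is analytic and bounded by $3$ on the disc $|\e|\le1/[2(s+\w^2)]$. For smaller $t$ each term on the left separately satisfies the bound.

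\subsection{The case $|\x|\ge t$}

\begin{Lem}\label{fast}
For $|\bv|\ge1$ and $k\ge1$ we have $(\Pi+\Pi_0)[(s+\w^2)^ke^{\bv\cdot\y-\la s}]\le C_k$.
\end{Lem}

\pf Let $T=4/|\bv|$ and $f=(s+\w^2)e^{\bv\cdot\y-\la s}\chi(s/T)$. We have
$$L(e^{\bv\cdot\y-\la s}F)=e^{\bv\cdot\y-\la s}(\partial_s+\bv\cdot\nabla+\tfrac12\Delta)F\qquad\mbox{and}\qquad(\partial_s+\bv\cdot\nabla)\w=0,$$
so $Lf\le3e^{\bv\cdot\y-\la s}\one(s<2T)$. By Lemma \ref{dynkin} and (\ref{drift}),
$$\Pi[f]\le3E[\Area(S^\bv_{2T})]\le3\pi E\Big[\big(9+\max_{s\le8}|B_s|\big)^2\Big].$$
For $s\le T$ and $|\y|\le1$ we have $s+\w^2\le29$, so this range contributes at most $29^{k-1}\Pi[f]$ to the $\Pi$-integral.

For $s>T$ we have $|\y|\le|\bv|s/4$, and the integrand is at most
$$s^k(1+2\bv^2s)^ke^{-\bv^2s/4}\le C_k(1\wedge s).$$
When $\y=0$ this bound holds for all $s$. The lemma now follows from (\ref{levy}) and the finiteness of $\Pi_0$. \qed

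Lemma \ref{fast} and (\ref{taylor}) with $n=0,1$ give
\begin{equation}\label{Rfast}
|c_K(\bv)|\le C,\qquad |R(t,\x)|\le C(1\wedge t^{-1})\qquad(|\bv|\ge1).
\end{equation}
For general $n$ they give, with a constant depending only on $n$,
\begin{equation}\label{full}
V(t,\x)=t\,\cp_\bv(K)+|K|+\sum_{k=1}^nt^{1-k}\,\Pi[P_k\,e^{\bv\cdot\y-\la s}]+O(t^{-n})\qquad(|\bv|\ge1).
\end{equation}

\subsection{The case $|\x|\le t$}

Here $\Pi[\phi_t]$ and $\Pi_0[\phi_t]$ may both be large, and we need the cancellation between them. Put
$$\delta f(s,\y)=\tfrac12[f(s,\y)+f(s,-\y)]-f(s,0).$$
For $|\y|\le1$ we have $|\delta f(s,\y)|\le\frac12\y^2\sup_{|\y'|\le1}\|\nabla^2f(s,\y')\|$. Since $\Pi$ is even,
\begin{equation}\label{split}
(\Pi-\Pi_0)[f]=\Pi[\delta f]+(\Pi-\Pi_0)[f(s,0)].
\end{equation}

\begin{Lem}\label{csmall}
We have $c_K(0)=|K|+\frac12\Pi[\y^2]$, and for $0<|\bv|\le1$
\begin{equation}\label{cdiff}
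c_K(\bv)-c_K(0)=-\tfrac12\Pi[\y^2(1-e^{-\la s})]-\la\,(\la\omega(\la))''+O\big(\ell(1/\la)^{-2}\big).
\end{equation}
In particular $|c_K(\bv)-c_K(0)|\le C/\ell(1/\la)$.
\end{Lem}

\pf The value at $0$ is immediate from (\ref{cK}). With $q=\bv\cdot\y$,
\begin{align}
\delta\phi_\infty&=e^{-\la s}\big[\tfrac12\y^2\cosh q+\la s^2(\cosh q-1)-sq\sinh q\big]\nonumber\\
&=\tfrac12\y^2e^{-\la s}+O\big(\la\y^2+\la se^{-\la s/2}\big).\label{dphi}
\end{align}
By (\ref{levy}) and (\ref{bounds}) the $\Pi$-integral of the error is $O(\ell(1/\la)^{-2})$. Differentiating (\ref{omega}) twice gives $(\Pi-\Pi_0)[\la s^2e^{-\la s}]=-\la(\la\omega)''$. So (\ref{cdiff}) follows from (\ref{split}). By Lemma \ref{sector} and Cauchy's estimate,
\begin{equation}\label{cauchy}
|(\la\omega)'|+\la\,|(\la\omega)''|\le C/\ell(1/\la).
\end{equation}
This and (\ref{bounds}) give the last assertion. \qed

\begin{Lem}\label{slow}
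For $|\bv|\le1$ and $t>0$ we have $|R(t,\x)|\le C/\ell(t)$.
\end{Lem}

\pf Let $|\y|\le1$. If $t\le1$, then $\phi_t\le e$, and (\ref{taylor}) with $n=0$ gives $\phi_t\le C[(1\wedge s)+\y^2]$. So $R$ is bounded, by (\ref{levy}) and Lemma \ref{csmall}. Now let $t\ge1$ and $\psi=\phi_t-\phi_\infty$. We apply (\ref{split}) to $\psi$ and estimate the result in three parts.

\medskip
{\it Part 1: the term $(\Pi-\Pi_0)[\psi(s,0)]$.} By Fubini's theorem this equals the Stieltjes integral $\int_0^\infty(m-m_0)(s)\,d\psi(s,0)$. For $s\le t/2$ write
$$\psi(s,0)=e^{-\la s}J(s),\qquad J=t(1-e^{-q})-\la s^2,\qquad q=\la s^2/\tau .$$
Since $tq'-2\la s=\la s^2(3t-2s)/\tau^2$ and $0\le tq'q\le C\la^2s^3/t$, we have
$$|J'|\le C\la s^2(1+\la s)/t,\qquad |J|\le C\la s^3(1+\la s)/t .$$
Hence $|\partial_s\psi(s,0)|\le Cs/t$. By (\ref{mm0}) this range contributes at most $Ct^{-1}\int_0^{t/2}ds/\ell(s)\le C/\ell(t)$.

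For $s>t/2$ we have $|m-m_0|\le C/[s\ell(t)]$. By (\ref{axis}) the total variation of $\phi_t(\cdot,0)$ is at most $2t$, and $\int_0^\infty s^{-1}|\partial_s\phi_\infty(s,0)|\,ds\le3$. So this range also contributes $O(1/\ell(t))$.

\medskip
{\it Part 2: the term $\Pi[\delta\psi;s\le t/2]$.} Write $\psi=e^{\bv\cdot\y-\la s}H$ with $H=t(1-e^{-\w^2/2\tau})-\w^2/2$. Then $H$ vanishes at $\w=0$, and
$$\nabla H=\Big(\frac t\tau e^{-\w^2/2\tau}-1\Big)\w,\qquad \Big|\frac t\tau e^{-\w^2/2\tau}-1\Big|\le\frac{2(s+\w^2)}t .$$
It follows that $\|\nabla^jH\|\le C|\w|^{2-j}(s+\w^2)/t$ for $j=0,1,2$. Since $|\bv||\w|\le1+2\la s$ and $\w^2\le2+4\la s^2$,
$$\|\nabla^2\psi\|\le Ce^{-\la s}(1+|\bv||\w|)^2\,\frac{s+\w^2}t\le C\,\frac{1+s}t .$$
Thus $|\delta\psi|\le C(\y^2+s)/t$. By (\ref{levy}) and (\ref{bounds}) its integral over $s\le t/2$ is $O(1/\ell(t))$.

\medskip
{\it Part 3: the term $\Pi[\delta\psi;s>t/2]$.} By (\ref{square}),
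$$\psi=te^{\bv\cdot\y-\la s}-\phi_\infty-tG\,\one(s<t),\qquad G=\exp\Big\{\frac{\x^2}{2t}-\frac{(\x-\y)^2}{2\tau}\Big\}.$$
We have $|\delta(te^{\bv\cdot\y-\la s})|\le Ct\la e^{-\la t/2}\le C$, and $|\delta\phi_\infty|\le C$ by (\ref{dphi}). These two terms contribute at most $Cm(t/2)\le C/\ell(t)$.

For the third term use $\x^2\le\frac32(\x-\y)^2+3$ and $\tau\le t/2$. They give $G\le Ce^{-(\x-\y)^2/8\tau}$, and hence $\|\nabla^2G\|\le C/\tau$. So $|\delta G|\le C(1\wedge\tau^{-1})$. By the first bound in (\ref{bounds}),
$$t\,\Pi[\,|\delta G|;\,t/2<s<t]\le\frac{C}{\ell(t)^2}\int_0^{t/2}(1\wedge\tau^{-1})\,d\tau\le\frac C{\ell(t)} .$$
The three parts together prove the lemma. \qed

The next lemma identifies the second moments of $\Pi$. It is a form of the Douglas integral formula (cf.\ \cite{CFY}).

\begin{Lem}\label{polar}
For every unit vector $\be$ we have $2\,\be\cdot A\be=|K|+\Pi[(\be\cdot\y)^2]$.
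\end{Lem}

\pf Let $f_1$ be a smooth function of compact support that equals $(\be\cdot\y)^2$ on the unit disc. For large $\rho$ put $f(\y)=\rho^2f_1(\y/\rho)$ and $F=\Delta f$. Apply Lemma \ref{dynkin} to $f(\y)\chi(s/T)$ and let $T\to\infty$. Since $\M$ is finite on sets where $\y$ is bounded, we get $\Pi[(\be\cdot\y)^2]=\frac12\M[F]$. As $F(0)=2$ and $\int F=0$,
$$|K|+\Pi[(\be\cdot\y)^2]=\frac12\int_{\R^2}E_\z[F(\z-B_\sigma)-F(\z)]\,d\z .$$
The integrand vanishes unless $\rho-1\le|\z|\le C\rho$, and $\nabla^jF=O(\rho^{-j})$.

Expand $F$ about $\z$ to second order. Use (\ref{A}) for the first moments of $B_\sigma$. The second moments, being bounded harmonic functions of $\z$, are constant up to $O(1/|\z|)$. Constants contribute nothing, because the derivatives of $F$ have integral zero. The right side therefore equals
$$-\frac1{2\pi}\sum_{i,j}A_{ij}\int\partial_i\Delta f\;\partial_j\lg|\z|\,d\z+O(1/\rho)=\sum_{i,j}A_{ij}\,\partial_i\partial_jf(0)+O(1/\rho).$$
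The last sum is $2\,\be\cdot A\be$. Let $\rho\to\infty$. \qed

\noindent{\it Proof of the estimates in Theorem \ref{thm2}.} The bounds on $c_K$ and $R$ follow from (\ref{Rfast}), (\ref{levy}) and Lemmas \ref{csmall} and \ref{slow}. The function $c_K$ is continuous at $0$ by Lemma \ref{csmall}, and elsewhere by dominated convergence. \qed

\noindent{\it Proof of Theorem \ref{thm3}.} Lemmas \ref{csmall} and \ref{polar} give $c_K(0)=\tr A$ and $c_K(\bv)=\tr A+O(1/\ell(1/\la))$. Also $b_K(0)=0$. For $0<|\bv|\le1$, Theorem \ref{thm1}, (\ref{Phi}) and (\ref{omega}) give
$$b_K(\bv)=\la\omega(\la)+(2\pi/\alpha-|K|)\la-\Pi[e^{-\la s}(\cosh(\bv\cdot\y)-1)].$$
The last integral is $\frac12\Pi[(\bv\cdot\y)^2]+O(\la\,\Pi[1\wedge\la s]+\la^2)$. By Lemmas \ref{sector}, \ref{tail} and \ref{polar},
\begin{equation}\label{bsmall}
b_K(\bv)=\frac{\pi r^2}{\kappa}\bv^2-\bv\cdot A\bv+O\Big(\frac{\la}{\ell(1/\la)}\Big).
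\end{equation}
Substitute these expansions in Theorem \ref{thm2}, and note that $t^2/(t+\x^2)\le t\wedge\la^{-1}$. \qed

\section{On the terms of the expansion}

In this section constants may depend on $K$.

\subsection{The function $\Phi$ in a parabolic region}

Let $1\le|\x|<M\sqrt t$ and $a=\x^2/2t$, and let the constants depend also on $M$. By (\ref{Phi}),
$$\Phi(t,\x)-2\pi tN(\alpha t)=t\,\Pi_0[1-e^{-as/(t-s)};s<t].$$
By (\ref{Nprime}) the range $s\le t/2$ contributes at most $2a\,\Pi_0[s;s\le t/2]=O(\x^2/(\lg t)^2)$. In the remaining range substitute $u=s/(t-s)$. Its contribution is
$$\frac{2\pi t}{(\lg t)^2}\Big(1+O\Big(\frac1{\lg t}\Big)\Big)\int_1^\infty\frac{1-e^{-au}}{u(1+u)}\,du=\frac{\pi\x^2}{(\lg t)^2}\Big[\lg\frac t{\x^2}+O(1)\Big].$$
For $|\x|<1$ the difference is $O(1)$, since it is non-negative and increases with $|\x|$. So Theorem \ref{thm3} implies (\ref{old}) for every non-polar compact set.

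\subsection{The order of the error}

We prove the last assertion of Theorem \ref{thm2}. Suppose, to the contrary, that $\sup_\x|R(t,\x)|=o(1/\lg t)$. By (\ref{key}) and (\ref{square}), with $\tau=t-s$,
$$V(t,\x)-\Phi(t,\x)=|K|+t\,(\Pi-\Pi_0)\Big[1-e^{-\y^2/2\tau}e^{-\x^2s/2t\tau}\cosh(\x\cdot\y/\tau)\,\one(s<t)\Big].$$
Take $t$ large and $|\x|=1/t$, and compare the integrand with its value at $\x=0$. The difference is bounded, vanishes for $s\ge t$, and is at most $\x^2s/(t\tau)+\x^2\y^2/\tau^2$ in absolute value when $\tau\ge|\x|$. We integrate it using (\ref{levy}) for $s\le t/2$, and $|m'|+|m_0'|\le C/t$ for $s>t/2$. This shows that $V-\Phi$ changes by $O(1/t)$. Moreover $t\,b_K(\bv)=O(t^{-3})$ by (\ref{bsmall}). Since $\la=\bv^2/2=t^{-4}/2$, we conclude that
\begin{equation}\label{contra}
c_K(\bv)-c_K(0)=R(t,0)-R(t,\x)+O(1/t)=o\big(1/\ell(1/\la)\big)\qquad(\bv\to0).
\end{equation}

On the other hand, (\ref{palm}) gives
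$$\Pi[\y^2(1-e^{-\la s})]=\la\,Q[e^{-\la\sigma'}(B_\sigma-B'_{\sigma'})^2]\ge\la\int_{\R^2\setminus K}u_\la(\z)\,E_\z\big[(B_\sigma-E_\z B_\sigma)^2\big]\,d\z .$$
As $|\z|\to\infty$ the law of $B_\sigma$ converges to $\nu$ (see \cite{PS}), whose variance is positive. A bounded region contributes only $O(\la)$ to $\Theta(\la)=\la\int u_\la$. So by (\ref{Theta}) the right side is at least $c/\ell(1/\la)$ for some $c>0$ and all small $\la$.

Fix the direction of $\bv$ and integrate (\ref{cdiff}) against $d\la/\la$ over $[\e,1/2]$. The last two terms have bounded integrals, the first of them by (\ref{cauchy}). The result is therefore at most $-\frac c2\lg\lg(1/\e)+O(1)$. By (\ref{contra}) it is $o(\lg\lg(1/\e))$. This contradiction completes the proof of Theorem \ref{thm2}. \qed

\subsection{The capacity for a large drift}

Let $\be=(1,0)$. We show that the term $t\,\cp_{\x/t}(K)$ cannot in general be replaced, as $|\x|/t\to\infty$, by $|\x|$ times the length of a projection. The underlying phenomenon is known. Taylor and Watson \cite{TW} found sets with full projection that are polar for the heat equation, and Denisov and Kupin \cite{DK} studied the corresponding loss of capacity for Brownian motion with drift. We give a direct argument.

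\begin{Prop}
There are a compact set $K$ whose projection on the vertical axis is $[0,1]$ and a sequence $v_j\to\infty$ such that $V(t,v_jt\be)/(v_jt)\to0$ uniformly for $t\ge1$.
\end{Prop}

\pf Let $P^\be_\z$ be the law of Brownian motion with drift $\be$. For a compact set $J\subset\{z_1>b\}$ with hitting time $\sigma_J$, the Cameron--Martin formula gives $P_\z^\be[\sigma_J<\infty]\le C_Je^{-z_1-|\z|}$. So the half-plane $z_1\ge b$ makes a bounded contribution to $\int P^\be_\z[\sigma_J\le t]\,d\z$. For $z_1<b$, stop the process on the line $z_1=b$. By vertical translation invariance the contribution of these points is $\int E^\be_{(b,y)}[g(t-\sigma_J);\sigma_J\le t]\,dy$, where $g(s)\sim s$ is the expected maximum over $[0,s]$ of linear Brownian motion with unit drift. Hence
\begin{equation}\label{flux}
\cp_\be(J)=\int_\R P^\be_{(b,y)}[\sigma_J<\infty]\,dy .
\end{equation}

Let ${\cal R}$ be the class of finite unions $F$ of non-degenerate closed rectangles with sides parallel to the axes whose projection on the vertical axis is an interval $[0,w(F)]$. We claim that $\theta=\inf_{F\in{\cal R}}\cp_\be(F)/w(F)$ is zero.

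Fix $F\in{\cal R}$ and put $w=w(F)$ and $p=2w$. Let $q(J)$ be the probability that the process started uniformly on $\{b\}\times[0,p]$ meets $J+\{0\}\times p{\bf Z}$. It does not depend on $b$, and it is invariant under translation of $J$. From (\ref{flux}) and the exponential bound above,
$$q(J)\le\cp_\be(J)/p,\qquad \cp_\be\Big(\bigcup_{0\le i<n}(J+(0,ip))\Big)\le np\,q(J)+O(1)\quad(n\to\infty).$$
For $J=F\cup(F+(h,w))$ the last union belongs to ${\cal R}$ and has projection $[0,np]$. Thus $\theta\le q(J)$.

Let $h\to\infty$. The vertical coordinate modulo $p$ at the first visit to $z_1=b+h$ becomes uniform in total variation. So the probability of meeting the periodic extension of $F+(h,w)$ tends to $q(F)$, uniformly over starting points in $F$. By the strong Markov property $\limsup q(J)\le2q(F)-q(F)^2$. Hence $\theta\le2q(F)-q(F)^2\le1$. Letting $F$ approach the infimum gives $\theta\le\theta-\theta^2/4$, which proves the claim.

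Now put $F_1=[0,1]^2$. Suppose that $F_j\in{\cal R}$ has $w(F_j)=1$ and consists of rectangles of total height $h_j$. Choose $F\in{\cal R}$ with $\cp_\be(F)\le w(F)/(jh_j)$. If $v_j\ge j$ is large enough, each rectangle of $F_j$, of height $h$ say, contains a family of at most $2hv_j/w(F)$ translates of $v_j^{-1}F$ whose projections cover its own. Let $F_{j+1}\subset F_j$ be the union of all these translates. The capacity is subadditive, and $\cp_{v\be}(v^{-1}F)=\cp_\be(F)$ by scaling. So $\cp_{v_j\be}(F_{j+1})\le2v_j/j$.

The set $K=\bigcap_jF_j$ has projection $[0,1]$ by compactness, and so it is non-polar. By Remark 2, $V(t,v_jt\be)\le2v_jt/j+C$. \qed

\end{document}
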